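\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{{\mathcal{Z}}}
\def\HH{{\mathcal{H}}}
\def\U{{\mathcal{U}}}
\def\rz{{\mathbb{R}}}
\def\nz{{\mathbb{N}}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Wigner measures for bosons without finite dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Ammari and Nier on the
existence of Wigner measures for bosonic fields with infinitely many degrees
of freedom. The Weyl operators and the resolvent of the number operator
commute in the mean field limit, and the measure is read off from their joint
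spectrum. The theorem is obtained in full, with its precise moment bound.
\end{abstract}
{\footnotesize{\it 2020 Mathematics subject classification}: 81S30, 81S05, 81Q20, 46L60}
{\footnotesize\tableofcontents}

\section{Introduction}

A system of about $1/\eps$ bosons can be treated as a semiclassical system
with small parameter $\eps$, whose phase-space is the one-particle Hilbert
space $\Z$. Ammari and Nier based their analysis of the mean field limit on
the following compactness result \cite[Theorem~6.2]{AN}. Suppose that the
states $\varrho^\eps$ satisfy $\Tr[\varrho^\eps N^\delta]\le C$ for some
$\delta>0$, where $N$ is the rescaled number operator. Then, along a
subsequence,
$$
\Tr[\varrho^\eps b^{Weyl}]\longrightarrow\int_\Z b\,d\mu\,,
\qquad\text{with}\quad \int_\Z|z|^{2\delta}\,d\mu(z)<\infty\,,
$$
where $\mu$ is a Borel probability measure on $\Z$. The difficulty is to show
that the limit lives on $\Z$ itself. Bochner's theorem is not enough: when
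$\dim\Z=\infty$, the function $e^{-|\xi|^2}$ is continuous and of positive
type, but it is not the Fourier transform of a measure on $\Z$.

The proofs known to us have three stages: 1) a limit measure is constructed on
each finite dimensional subspace, in a compatible way; 2) its tails are
estimated uniformly in the dimension; 3) the measures are glued together by
Prokhorov's extension criterion. In \cite{AN}, the first stage uses an
equicontinuity estimate, anti-Wick positivity and Bochner's theorem. The second
uses the Weyl-H\"ormander calculus, including fractional powers of the harmonic
oscillator. Falconi \cite{Fa1}\cite{Fa2} extended this scheme to regular states
of general Weyl algebras. The most elementary version is due to Lewin, Nam and
Rougerie \cite[Theorem~4.2 and Section~6.3]{LNR}, who work with bounds on
reduced density matrices. They replace the pseudodifferential calculus by
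localization in Fock space and a formula for the moments of Husimi functions,
and conclude with the same extension criterion.

The proof below needs none of the three stages. It runs as follows.
\begin{itemize}
\item Modulo sequences which tend to $0$ in norm, the Weyl operators $W(\xi)$
commute with each other and with $(1+N)^{-1}$. They become continuous functions
$w(\xi)$ and $t$ on a compact space $X$. A limit of states becomes a
probability measure on $X$.
\item The usual bound of the field operators by $N^{1/2}$ becomes
$|w(\xi)-1|^2\le 2|\xi|^2(t^{-1}-1)$. This holds at every point where $t>0$,
for all $\xi$ at once. At such a point the character $\xi\mapsto w(\xi)$ is
therefore continuous, so it is given by a vector $z\in\Z$, and
$1+|z|^2\le t^{-1}$.
\item The hypothesis makes $t^{-\delta}$ integrable. Hence $t>0$ almost
everywhere, which puts the measure on $\Z$. The same fact gives the moment
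bound, for every $\delta>0$.
\end{itemize}
Beyond the basic properties of the Fock representation, the tools are the
commutative Gelfand-Naimark theorem and the two representation theorems of
Riesz. The argument is qualitative and does not provide the finite dimensional
error estimates of \cite{LNR}.

Several ingredients come from earlier work. Werner \cite{Wer} described the
classical limit, for finitely many degrees of freedom, by a commutative algebra
of $\hbar$-dependent observables modulo null sequences. The degeneration of the
Weyl algebra to a commutative one is well known, see
\cite{HoRi}\cite{Fa1}\cite{Fei}. The unit ball of a Hilbert space occurs as a
Gelfand spectrum in Viselter's study of shifts on the symmetric Fock space
\cite[Example~3.6]{Vis}, after Arveson \cite{Arv} in finite dimension. The
diagonal extraction and the passage from Weyl operators to general symbols are
as in \cite{AN}. The step which we have not seen elsewhere is to adjoin
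$(1+N)^{-1}$ to the limit algebra, so that a pointwise inequality replaces the
extension problem.

Section~\ref{se.fock} fixes the notation and proves the two operator estimates
which are needed. The theorem is stated and proved in Section~\ref{se.wigner}.
Section~\ref{se.example} illustrates the construction on coherent states. The
appendix checks that the two usual definitions of anti-Wick operators agree.

\section{Fock space and quantization}
\label{se.fock}

\subsection{Fock space}

Let $\Z$ be a separable complex Hilbert space with norm $|\cdot|$ and scalar
product $\la\cdot,\cdot\ra$, anti-linear on the left. Put
$S={\rm Re}\la\cdot,\cdot\ra$ and $\sigma={\rm Im}\la\cdot,\cdot\ra$. Write
$\HH=\Gamma_s(\Z)=\bigoplus_{k\ge0}\bigvee^k\Z$ for the symmetric Fock space,
and $\HH_{fin}$ for the algebraic direct sum. For $\eps>0$ and $\xi\in\Z$ set
$$
N_{|\bigvee^k\Z}=\eps k\,,\qquad
a(\xi)_{|\bigvee^k\Z}=\sqrt{\eps k}\;\la\xi|\otimes I\,,\qquad
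\Phi(\xi)=\frac{a^*(\xi)+a(\xi)}{\sqrt2}\,,
$$
where $a^*(\xi)$ is the adjoint of $a(\xi)$. We use the following textbook facts
\cite[Section~X.7, Theorem~X.41]{ReSi}. On $\HH_{fin}$ one has
$[a(\xi),a^*(\eta)]=\eps\la\xi,\eta\ra$, and $\Phi(\xi)$ is essentially
self-adjoint there. The unitary operators $W(\xi)=e^{i\Phi(\xi)}$ are strongly
continuous in $\xi$ and satisfy
\begin{equation}
\label{eq.weyl}
W(\xi)W(\eta)=e^{-\frac{i\eps}{2}\sigma(\xi,\eta)}\,W(\xi+\eta)\,.
\end{equation}

\subsection{Weyl and anti-Wick observables}

Let $\mathbb P$ be the set of orthogonal projections of finite rank on $\Z$.
The symbol class $\bigcup_{p\in\mathbb P}\mathcal F^{-1}(\mathcal M_b(p\Z))$
of \cite{AN} consists of the functions
\begin{equation}
\label{eq.symbol}
b(z)=\int e^{2\pi iS(\xi,z)}\,d\nu(\xi)\,,
\end{equation}
where $\nu$ is a bounded complex Borel measure on some $p\Z$. Their
quantizations are the weak integrals
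\begin{equation}
\label{eq.quant}
b^{Weyl}=\int W(\sqrt2\pi\xi)\,d\nu(\xi)\,,\qquad
b^{A-Wick}=\int W(\sqrt2\pi\xi)\,e^{-\frac{\eps\pi^2}{2}|\xi|^2}\,d\nu(\xi)\,.
\end{equation}
The second formula agrees with the definition by coherent states, see
Appendix~\ref{se.app}.

\subsection{Two estimates}

The first inequality below is a standard number estimate (compare
\cite[Lemma~3.1]{AN}), kept here in the form of an operator inequality.

\begin{lem}
\label{le.est}
Set $T=(1+N)^{-1}$. For all $\eps>0$ and $\xi\in\Z$,
\begin{align}
\label{eq.est1}
T\,(W(\xi)-1)^*(W(\xi)-1)\,T&\le|\xi|^2\,\big(2T(1-T)+\eps\big)\,,\\
\label{eq.est2}
\|W(\xi)\,T\,W(\xi)^*-T\|&\le\eps\sqrt{1+\eps}\;|\xi|\,.
\end{align}
\end{lem}

\proof
Let $\psi\in\HH_{fin}$. The definition of $a(\xi)$ gives
$\|a(\xi)\psi\|^2\le|\xi|^2\la\psi,N\psi\ra$. With the commutation relation
this yields
$$
\|\Phi(\xi)\psi\|^2\le\|a(\xi)\psi\|^2+\|a^*(\xi)\psi\|^2
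\le|\xi|^2\la\psi,(2N+\eps)\psi\ra\,.
$$
Replace $\psi$ by $T\psi$ and use $NT=1-T$ and $0\le T\le1$:
\begin{equation}
\label{eq.field}
\|\Phi(\xi)T\psi\|^2\le|\xi|^2\big\la\psi,(2T(1-T)+\eps)\psi\big\ra
\le(1+\eps)|\xi|^2\|\psi\|^2\,.
\end{equation}
Since $|e^{is}-1|\le|s|$, we have $\|(W(\xi)-1)T\psi\|\le\|\Phi(\xi)T\psi\|$.
This proves \eqref{eq.est1} by density.

Write $\Phi=\Phi(\xi)$. On $\HH_{fin}$,
$$
\Phi T-T\Phi=T[N,\Phi]T=-i\eps\,T\,\Phi(i\xi)\,T\,.
$$
By \eqref{eq.field} the right-hand side extends to a bounded operator $K$ with
$\|K\|\le\eps\sqrt{1+\eps}\,|\xi|$. As $\HH_{fin}$ is a core for $\Phi$, the
operator $T$ preserves $D(\Phi)$ and $\Phi T-T\Phi=K$ on $D(\Phi)$. Hence
$\frac{d}{ds}e^{is\Phi}Te^{-is\Phi}=ie^{is\Phi}Ke^{-is\Phi}$ weakly on
$D(\Phi)$. Integration over $[0,1]$ gives \eqref{eq.est2}.
\fin

\section{Wigner measures}
\label{se.wigner}

Recall that a unital commutative $C^*$-algebra is $*$-isomorphic to $C(X)$ for
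a compact Hausdorff space $X$ (Gelfand-Naimark, \cite[Chapter~2]{Mur}). A
positive linear form $\omega$ on $C(X)$ with $\omega(1)=1$ is integration
against a Borel probability measure (Riesz-Markov, \cite[Theorem~2.14]{Rud}).

\subsection{The limit algebra}
\label{se.algebra}

Fix a sequence $\eps_n\to0$, and denote by $W_n(\xi)$ and $T_n$ the above
operators for $\eps=\eps_n$. The bounded sequences $(A_n)$ in
$\mathcal L(\HH)$ form a $C^*$-algebra. So does its quotient by the closed
ideal of sequences with $\|A_n\|\to0$ \cite[Chapter~3]{Mur}. Write $[A_n]$ for
the class of $(A_n)$. Like any unital $*$-homomorphism, the quotient map
preserves inequalities and the continuous functional calculus. Set
$$
w(\xi)=[W_n(\xi)]\,,\qquad t=[T_n]\,.
$$
The $w(\xi)$ are unitary and $0\le t\le1$. By \eqref{eq.weyl} and
\eqref{eq.est2},
$$
w(\xi)w(\eta)=w(\xi+\eta)\,,\qquad w(\xi)\,t=t\,w(\xi)\,.
$$
These elements thus generate a unital commutative $C^*$-algebra, which we
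identify with $C(X)$. Then \eqref{eq.est1} becomes an inequality between
continuous functions:
\begin{equation}
\label{eq.pointwise}
t^2\,|w(\xi)-1|^2\le2|\xi|^2\,t(1-t)\qquad\text{on $X$, for all }\xi\in\Z\,.
\end{equation}

\begin{prop}
\label{pr.points}
On the open set $X_0=\{t>0\}$ there is a Borel map $\zeta:X_0\to\Z$ such that
$$
w(\xi)=e^{i\sqrt2S(\xi,\zeta)}\quad\text{for all }\xi\in\Z\,,
\qquad\text{and}\qquad 1+|\zeta|^2\le t^{-1}\,.
$$
\end{prop}

\proof
Fix $x\in X_0$ and put $r=(t(x)^{-1}-1)^{1/2}$. The map $\chi(\xi)=w(\xi)(x)$
is a homomorphism from $(\Z,+)$ to the unit circle, and \eqref{eq.pointwise}
reads
$$
|\chi(\xi)-1|\le\sqrt2\,r\,|\xi|\,.
$$
So $s\mapsto\chi(s\xi)$ is a continuous character of $\rz$, and equals
$e^{is\ell(\xi)}$ for a unique real number $\ell(\xi)$. By uniqueness $\ell$ is
$\rz$-linear, and letting $s\to0$ gives $|\ell(\xi)|\le\sqrt2\,r|\xi|$. The
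Riesz lemma in the real Hilbert space $(\Z,S)$ provides $\zeta(x)\in\Z$ with
$\ell=\sqrt2S(\cdot,\zeta(x))$ and $|\zeta(x)|\le r$.

For each $\xi$, the function
$\sqrt2S(\xi,\zeta)=\lim_{k\to\infty}k\,{\rm Im}\,w(\xi/k)$ is Borel on $X_0$.
Since $\Z$ is separable, the forms $S(\xi,\cdot)$ generate its Borel
$\sigma$-algebra. Hence $\zeta$ is Borel.
\fin

\subsection{Existence of Wigner measures}

The following statement is Theorem~6.2 of \cite{AN}, with the sharper moment
bound of Remark~6.3~b) there.

\begin{thm}
\label{th.main}
Let $\varrho^\eps$, $\eps\in(0,\bar\eps)$, be non-negative operators of trace
one on $\HH$, with $\sup_\eps\Tr[\varrho^\eps N^\delta]<\infty$ for some
$\delta>0$. Any sequence in $(0,\bar\eps)$ which tends to $0$ has a subsequence
$(\eps_n)$ with the following property. There is a Borel probability measure
$\mu$ on $\Z$ such that
\begin{equation}
\label{eq.limit}
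\lim_{n\to\infty}\Tr[\varrho^{\eps_n}b^{Weyl}]
=\lim_{n\to\infty}\Tr[\varrho^{\eps_n}b^{A-Wick}]=\int_\Z b\,d\mu
\end{equation}
for every $b\in\bigcup_{p\in\mathbb P}\mathcal F^{-1}(\mathcal M_b(p\Z))$, and
\begin{equation}
\label{eq.moment}
\int_\Z(1+|z|^2)^\delta\,d\mu(z)\le
\liminf_{n\to\infty}\Tr[\varrho^{\eps_n}(1+N)^\delta]<\infty\,.
\end{equation}
\end{thm}

\begin{remark}
\textbf{a)} The projection $p$ plays no role in the proof. With the definitions
\eqref{eq.symbol} and \eqref{eq.quant}, the limit \eqref{eq.limit} holds for
every bounded complex Borel measure $\nu$ on $\Z$.\\
\textbf{b)} The inequality \eqref{eq.moment} can be strict, see
Section~\ref{se.example}.
\end{remark}

\proof
\textbf{i)} \emph{The subsequence.} Let $D$ be a countable dense subset of
$\Z$. The quantities
$$
G_n(\xi)=\Tr[\varrho^{\eps_n}W_n(\xi)]\qquad\text{and}\qquad
M_n=\Tr[\varrho^{\eps_n}(1+N)^\delta]
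$$
are bounded. By a diagonal extraction we may assume that $G_n(\xi)$ converges
for every $\xi\in D$, and that $M_n\to M<\infty$. Apply
Subsection~\ref{se.algebra} to this subsequence.

\medskip\noindent
\textbf{ii)} \emph{The measure.} Let $\U$ be a free ultrafilter on $\nz$. The
linear form $[A_n]\mapsto\lim_\U\Tr[\varrho^{\eps_n}A_n]$ is well defined,
positive, and equal to $1$ on the identity. On $C(X)$ it is therefore given by
a Borel probability measure $m$. For $\kappa>0$,
$$
\int_X(t+\kappa)^{-\delta}\,dm
=\lim_\U\Tr\big[\varrho^{\eps_n}(T_n+\kappa)^{-\delta}\big]\le M\,.
$$
By monotone convergence $\int_Xt^{-\delta}\,dm\le M$, and in particular
$m(X_0)=1$. The image $\mu_\U$ of $m$ under $\zeta$ is thus a Borel probability
measure on $\Z$. Proposition~\ref{pr.points} gives
$\int_\Z(1+|z|^2)^\delta\,d\mu_\U\le M$, which is \eqref{eq.moment}, and
\begin{equation}
\label{eq.char}
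\lim_\U G_n(\xi)=\int_Xw(\xi)\,dm=\int_\Z e^{i\sqrt2S(\xi,z)}\,d\mu_\U(z)
\qquad\text{for all }\xi\in\Z\,.
\end{equation}

\medskip\noindent
\textbf{iii)} \emph{Convergence on Weyl operators.} The right-hand side of
\eqref{eq.char} is continuous in $\xi$ by dominated convergence. By i), it does
not depend on $\U$ when $\xi\in D$. Hence it does not depend on $\U$ for any
$\xi\in\Z$. Every cluster value of a bounded sequence is its limit along some
free ultrafilter, so $G_n(\xi)$ converges. Taking for $\mu$ any one of the
$\mu_\U$, we obtain
$$
\lim_{n\to\infty}G_n(\xi)=\int_\Z e^{i\sqrt2S(\xi,z)}\,d\mu(z)
\qquad\text{for all }\xi\in\Z\,.
$$

\medskip\noindent
\textbf{iv)} \emph{General symbols.} By \eqref{eq.quant}, the two traces in
\eqref{eq.limit} are
$$
\int G_n(\sqrt2\pi\xi)\,d\nu(\xi)\qquad\text{and}\qquad
\int G_n(\sqrt2\pi\xi)\,e^{-\frac{\eps_n\pi^2}{2}|\xi|^2}\,d\nu(\xi)\,.
$$
Since $|G_n|\le1$, dominated convergence and Fubini's theorem show that both
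tend to $\iint e^{2\pi iS(\xi,z)}\,d\mu(z)\,d\nu(\xi)=\int_\Z b\,d\mu$.
\fin

\section{An example: the defect of compactness}
\label{se.example}

The dimensional defect of compactness found in \cite[Section~7.4]{AN} appears
here as the gap in the inequality $1+|\zeta|^2\le t^{-1}$. Let $\Omega$ be the
vacuum. The coherent states
$$
E(z)=W\Big(\frac{\sqrt2z}{i\eps}\Big)\Omega
=e^{-\frac{|z|^2}{2\eps}}\sum_{k\ge0}\frac{z^{\otimes k}}{\sqrt{\eps^kk!}}
$$
form a total family, and
$\la E(u),E(v)\ra=e^{(\la u,v\ra-|u|^2/2-|v|^2/2)/\eps}$. With
$h=i\eps\xi/\sqrt2$, the relation \eqref{eq.weyl} gives
$W(\xi)E(v)=e^{-i\sigma(h,v)/\eps}E(v+h)$, and so
\begin{equation}
\label{eq.coh}
\la E(u),W(\xi)E(v)\ra
=\la E(u),E(v)\ra\;e^{(\la u,h\ra-\la h,v\ra-|h|^2/2)/\eps}\,.
\end{equation}

Take $\varrho^{\eps_n}=|E(z_n)\ra\la E(z_n)|$, where $z_n\to z$ weakly and
$|z_n|\to r$. By \eqref{eq.coh},
$G_n(\xi)=e^{i\sqrt2S(\xi,z_n)-\eps_n|\xi|^2/4}$, so $\mu$ is the Dirac mass at
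$z$. In these states $N$ has mean $|z_n|^2$ and variance $\eps_n|z_n|^2$.
Therefore $\zeta=z$ and $t^{-1}=1+r^2$, $m$-almost everywhere. For $\delta=1$,
\eqref{eq.moment} reads $1+|z|^2\le1+r^2$. When $\dim\Z=\infty$ every
$r\ge|z|$ occurs: take $z_n=z+(r^2-|z|^2)^{1/2}e_n$ with $(e_n)$ orthonormal.

\appendix
\section{Anti-Wick operators and coherent states}
\label{se.app}

Let $p\in\mathbb P$ have rank $d$, and identify $\HH$ with
$\Gamma_s(p\Z)\otimes\Gamma_s(p^\perp\Z)$. The anti-Wick operator of a bounded
symbol based on $p\Z$ is usually defined as $A(b)\otimes I$, with the weak
integral
$$
A(b)=\int_{p\Z}b(z)\,|E(z)\ra\la E(z)|\,\frac{dz}{(\pi\eps)^d}
\qquad\text{on }\Gamma_s(p\Z)\,.
$$
We include the classical computation which identifies it with \eqref{eq.quant}.

\begin{lem}
If $b$ is given by \eqref{eq.symbol} with $\nu$ carried by $p\Z$, then
$A(b)\otimes I=b^{A-Wick}$.
\end{lem}

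\proof
Let $\xi,u,v\in p\Z$ and $h=i\eps\xi/\sqrt2$. Put
$b_\xi(z)=e^{i\sqrt2S(\xi,z)}=e^{(\la z,h\ra-\la h,z\ra)/\eps}$. Apply the
Gaussian integral
$$
\int_{p\Z}e^{(\la\alpha,z\ra+\la z,\beta\ra-|z|^2)/\eps}\,
\frac{dz}{(\pi\eps)^d}=e^{\la\alpha,\beta\ra/\eps}
$$
with $\alpha=u-h$ and $\beta=v+h$, and compare with \eqref{eq.coh}. The result is
$$
\la E(u),A(b_\xi)E(v)\ra=e^{-\eps|\xi|^2/4}\,\la E(u),W(\xi)E(v)\ra\,.
$$
The case $\xi=0$ shows that $\psi\mapsto\la E(\cdot),\psi\ra$ is an isometry
into $L^2(p\Z,(\pi\eps)^{-d}dz)$, first on the span of the coherent states and
then on $\Gamma_s(p\Z)$. Hence $A(b)$ is bounded whenever $b$ is, and
$A(b_\xi)\otimes I=e^{-\eps|\xi|^2/4}W(\xi)$. Replace $\xi$ by $\sqrt2\pi\xi$
and integrate against $\nu$, using Fubini's theorem.
\fin

\begin{thebibliography}{HoRi}

\bibitem[AN]{AN} Z.~Ammari, F.~Nier. Mean field limit for bosons and infinite
dimensional phase-space analysis. \emph{Ann. Henri Poincar\'e} 9 (2008),
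1503--1574. arXiv:0711.4128.

\bibitem[Arv]{Arv} W.~Arveson. Subalgebras of $C^*$-algebras III: Multivariable
operator theory. \emph{Acta Math.} 181 (1998), 159--228.

\bibitem[Fa1]{Fa1} M.~Falconi. Cylindrical Wigner measures. \emph{Doc. Math.}
23 (2018). arXiv:1605.04778.

\bibitem[Fa2]{Fa2} M.~Falconi. Concentration of cylindrical Wigner measures.
\emph{Commun. Contemp. Math.} 20 (2018). arXiv:1704.07676.

\bibitem[Fei]{Fei} B.~H.~Feintzeig. The classical limit of a state on the Weyl
algebra. arXiv:1711.04357.

\bibitem[HoRi]{HoRi} R.~Honegger, A.~Rieckers. Some continuous field
quantizations, equivalent to the $C^*$-Weyl quantization. \emph{Publ. RIMS} 41
(2005), 113--138.

\bibitem[LNR]{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie. Derivation of nonlinear
Gibbs measures from many-body quantum mechanics. \emph{J. \'Ec. polytech.
Math.} 2 (2015), 65--115. arXiv:1410.0335.

\bibitem[Mur]{Mur} G.~J.~Murphy. \emph{$C^*$-Algebras and Operator Theory}.
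Academic Press, 1990.

\bibitem[ReSi]{ReSi} M.~Reed, B.~Simon. \emph{Methods of Modern Mathematical
Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

\bibitem[Rud]{Rud} W.~Rudin. \emph{Real and Complex Analysis}, third edition.
McGraw-Hill, 1987.

\bibitem[Vis]{Vis} A.~Viselter. Cuntz-Pimsner algebras for subproduct systems.
arXiv:1107.2812.

\bibitem[Wer]{Wer} R.~F.~Werner. The classical limit of quantum theory.
arXiv:quant-ph/9504016.

\end{thebibliography}
\end{document}
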